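\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}_{k,n}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{0,3}(X,d)}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A birational proof of Seidel representation in $QK(Gr(k,n))$]
{A birational proof of Seidel representation in quantum $K$-theory of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
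We give a short proof of the Seidel product formula in $QK(Gr(k,n))$, starting from the
definition of the quantum product. Belkale's shift of rational curves makes two
Gromov-Witten varieties birational in every degree. Both have rational singularities, so
they define the same $K$-theoretic invariants, and the formula follows without computing
any of these invariants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Seidel \cite{Seid} showed that loops of Hamiltonian symplectomorphisms give rise to
invertible elements in quantum cohomology. For the complex Grassmannian $X=Gr(k,n)$, where
$1\leq k<n$, the outcome is an action of $\Z/n\Z$ on $QH^*(X)|_{q=1}$ that permutes the
Schubert classes. This symmetry was studied further by Agnihotri and Woodward \cite{AgWo} and
by Postnikov \cite{Post}. Belkale \cite{Belk} explained it, for all flag varieties $G/P$, by an
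operation on the rational curves themselves.

The same symmetry is present in the quantum $K$-theory $QK(X)=(K(X)\otimes\Z[[q]],*)$. This
ring has a $\Z[[q]]$-basis of Schubert classes $\cO^\lambda$, where $\lambda$ runs over the set
$\cP$ of partitions with $n-k\geq\lambda_1\geq\cdots\geq\lambda_k\geq0$. Write
$1^k=(1,\ldots,1)$, and let $\cT$ be the operator of quantum multiplication by $\cO^{1^k}$.
The purpose of this paper is to give a simpler proof of the following main theorem of Li, Liu,
Song and Yang.

\begin{thm}[Theorem 1.1 of \cite{LLSY}]\label{thmSeidel}
For every $\lambda\in\cP$, the following holds in $QK(X)$:
\[
\cO^{1^k}*\cO^\lambda=
\begin{cases}
q\,\cO^{(\lambda_2,\ldots,\lambda_k,0)}, &\mbox{if }\lambda_1=n-k,\\
\cO^{(\lambda_1+1,\ldots,\lambda_k+1)}, &\mbox{if }\lambda_1<n-k.
\end{cases}
\]
\end{thm}

\noindent We abbreviate the right hand side to $q^{\eps(\lambda)}\cO^{\lambda\uparrow1}$, with
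$\eps(\lambda)\in\{0,1\}$, and write $\lambda\uparrow r$ for the $r$-th iterate of the
\textit{Seidel shift} $\lambda\mapsto\lambda\uparrow1$.

The proof rests on the linear map
\begin{equation}\label{eqnrho}
\rho(t):\C^n\to\C^n,\qquad (x_1,x_2,\ldots,x_n)\mapsto(x_2,\ldots,x_n,tx_1).
\end{equation}
Replace a curve $f:\PP^1\to X$ by the curve $t\mapsto\rho(t)f(t)$. This turns the Schubert
condition $\lambda$ at $t=0$ into $\lambda\uparrow1$, turns the condition $1^k$ at $t=\infty$
into an open condition, and moves $f(1)$ by a fixed matrix. We obtain a birational map between
two Gromov-Witten varieties. Euler characteristics do not change under birational maps of
projective varieties with rational singularities, so the $K$-theoretic Gromov-Witten
invariants satisfy
\begin{equation}\label{eqnGW}
I_d(\cO^\lambda,\cO^{1^k},\gamma)=I_{d-\eps(\lambda)}(\cO^{\lambda\uparrow1},1,\gamma)
\qquad\mbox{for all }d\geq0\mbox{ and }\gamma\in K(X).
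\end{equation}
By the definition of the quantum product, this identity is Theorem \ref{thmSeidel}.

\begin{remark}
Several proofs of Theorem \ref{thmSeidel} are known, and most of them give more general
statements. Each relies on a substantial earlier description of the quantum $K$-theory.
\begin{enumerate}
\item The theorem is a case of the Pieri rule of Buch and Mihalcea \cite{BuMi}, which is
derived from their quantum-to-classical theorem.
\item The proof in \cite{LLSY} starts from the cohomological triviality of the map from a
Gromov-Witten variety to its image in $X$ \cite{BCMP18}. It determines these images by means
of three-step flag varieties, and concludes by induction on the degree. Buch, Chaput and Perrin
\cite{BCP23,BCP24} treat all cominuscule varieties, also working with curve neighborhoods and
the quantum-to-classical construction.
\item Gorbounov, Korff and Mihalcea \cite{GKM} recover the formula from their description of
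equivariant quantum $K$-theory by a Yang-Baxter algebra.
\item Ikeda, Kouno and Naito \cite{IKN} prove an equivariant formula for all $G/P$ from Kato's
$K$-theoretic Peterson isomorphism. In type $A$, Fan, Guo, Li and Xiong \cite{FGLX} deduce it
from a more general product formula, whose proof uses the same isomorphism.
\end{enumerate}
The present proof of Theorem \ref{thmSeidel} uses none of these results. Nor does it use the
associativity of $*$, the values of the two-point invariants, or the Seidel formula in
$QH^*(X)$. Its only inputs are the standard facts on general position and rational
singularities in section \ref{secfacts}.
\end{remark}

\begin{remark}
The closest earlier work is \cite{Belk}. The operation on curves, and its effect on Schubert
cells and on degrees, are due to Belkale, who used them to compare cohomological invariants.
Proposition \ref{propshift} is a version of his construction in Pl\"ucker coordinates, and we
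prove it in full. The use of rational singularities to pass between birational moduli spaces
is also familiar in quantum $K$-theory, for instance from \cite{GiLe,BuMi}. Our contribution is
the observation that these two ideas together prove \eqref{eqnGW} in all degrees at once.
\end{remark}

For completeness we also derive the following consequence, whose cohomological form is due to
Belkale \cite{Belk} and Postnikov \cite{Post}.

\begin{thm}[Theorem 1.3 of \cite{LLSY}]\label{thmmin}
For $\lambda,\mu\in\cP$ and $0\leq i\leq n$, put
\[
D_i=\tfrac1n\big(|\lambda|-|\lambda\uparrow i|+|\mu|-|\mu\uparrow(n-i)|\big),
\]
and choose $r$ with $D_r$ maximal. Then
$\cO^\lambda*\cO^\mu=q^{D_r}\cO^{\lambda\uparrow r}*\cO^{\mu\uparrow(n-r)}$, and $D_r$ is the
smallest exponent of $q$ both in $\cO^\lambda*\cO^\mu$ and in the corresponding product in
$QH^*(X)$.
\end{thm}

Section 2 contains the definitions and the standard facts that we need. The proof of Theorem
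\ref{thmSeidel} occupies section 3, and Theorem \ref{thmmin} is deduced in section 4.

\section{Quantum $K$-theory of $Gr(k,n)$}

\subsection{Schubert varieties}
Let $B$ and $B^-$ be the groups of upper and lower triangular matrices in $G=GL(n,\C)$. Let
$e_1,\ldots,e_n$ be the standard basis of $\C^n$, and put $F_a=\langle e_1,\ldots,e_a\rangle$.
The rule
\[
\lambda\mapsto J_\lambda=\{n-k+i-\lambda_i\mid 1\leq i\leq k\}
\]
identifies $\cP$ with the set of $k$-element subsets of $\{1,\ldots,n\}$. For such a subset $J$,
let $J-1$ be the result of subtracting $1$ from each element and replacing $0$ by $n$. Then
\begin{equation}\label{eqnjump}
J_{\lambda\uparrow1}=J_\lambda-1,\qquad\mbox{and}\qquad \eps(\lambda)=1\iff 1\in J_\lambda .
\end{equation}
In particular, the Seidel shift is a bijection of $\cP$.

The Schubert cell $\Omega^\lambda$ is the set of $V\in X$ that have a basis
$(v_a)_{a\in J_\lambda}$ with $v_a\in F_a\setminus F_{a-1}$. These cells are the $B$-orbits, so
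they partition $X$. The closure $X^\lambda$ of $\Omega^\lambda$ has codimension
$|\lambda|=\sum_i\lambda_i$, and the classes $\cO^\lambda=[\cO_{X^\lambda}]$ form a $\Z$-basis of
$K(X)$. The group $G$ acts trivially on $K(X)$.

We will use two $B^-$-stable subsets of $X$. In terms of the Pl\"ucker coordinates $p_J$, they
are
\begin{align*}
Y&=\{V\mid V\subset\langle e_2,\ldots,e_n\rangle\}
  =\{V\mid p_J(V)=0\mbox{ for all $J$ with }1\in J\},\\
X^\circ&=\{V\mid e_n\notin V\}
  =\{V\mid p_J(V)\neq0\mbox{ for some $J$ with }n\notin J\}.
\end{align*}
The set $X^\circ$ is open and dense. The variety $Y$ is smooth of codimension $k$. It is a
translate of $X^{1^k}=\{V\mid V\subset F_{n-1}\}$, so $[\cO_Y]=\cO^{1^k}$.

\subsection{Quantum $K$-theory}
Let $\Mbar$ be the moduli space of three-pointed stable maps of genus zero and degree $d$
\cite{FuPa}, with evaluation maps $\ev_1,\ev_2,\ev_3$. For $\alpha,\beta,\gamma\in K(X)$, set
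\[
I_d(\alpha,\beta,\gamma)=\chi\big(\Mbar,\ \ev_1^*\alpha\cdot\ev_2^*\beta\cdot\ev_3^*\gamma\big).
\]
For $d<0$, all spaces of maps are empty and $I_d=0$. The quantum pairing and the quantum
product \cite{Give} are the $\Z[[q]]$-bilinear operations defined by
\begin{equation}\label{eqndef}
(\!(\alpha,\gamma)\!)=\sum_{d\geq0}q^dI_d(\alpha,1,\gamma),\qquad
(\!(\alpha*\beta,\gamma)\!)=\sum_{d\geq0}q^dI_d(\alpha,\beta,\gamma).
\end{equation}
Modulo $q$, the pairing is the unimodular form $\chi(X,\alpha\cdot\gamma)$. It is therefore
perfect, and the second equation determines $\alpha*\beta=\beta*\alpha$. For $d>0$, the number
$I_d(\alpha,1,\gamma)$ is the usual two-point invariant. Comparing coefficients of $q^d$ in
\eqref{eqndef} thus gives the recursive definition of the structure constants used in
\cite{BuMi,LLSY}.

The stable maps with irreducible domain form a dense open subset of $\Mbar$. By placing the
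marked points at $0,\infty,1$, in this order, we identify it with the variety $\Mor_d$ of
morphisms $f:\PP^1\to X$ of degree $d$. Such a morphism is given by its \textit{Pl\"ucker
vector} $p(t)=(p_J(t))_J$, a tuple of polynomials with no common zero, unique up to a scalar.
We have $d=\max_J\deg p_J$, and the coefficients of $t^d$ are the Pl\"ucker coordinates of
$f(\infty)$. The coefficients of $p$ embed $\Mor_d$ as a locally closed subvariety of
$\PP(\bigwedge^k\C^n\otimes\C[t]_{\leq d})$.

\subsection{Basic facts on rational singularities}\label{secfacts}
A normal complex variety $M$, possibly disconnected, has \textit{rational singularities} if
$R\pi_*\cO_N=\cO_M$ for some resolution $\pi:N\to M$. The same then holds for every resolution,
and $M$ is Cohen-Macaulay \cite[Theorem 5.10]{KoMo}. Schubert varieties have rational
singularities \cite{Rama}, and so does the irreducible projective variety $\Mbar$ (see
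\cite[section 3]{BCMP13}). Both lemmas below are well known, and we include their proofs.

\begin{lemma}\label{lembir}
Let $h:M\to X$ and $h':M'\to X$ be morphisms from projective varieties with rational
singularities. Suppose that $\phi:U\to U'$ is an isomorphism between dense open subsets of $M$
and $M'$, with $h'\circ\phi=h|_U$. Then $\chi(M,h^*\gamma)=\chi(M',h'^*\gamma)$ for all
$\gamma\in K(X)$.
\end{lemma}
\begin{proof}
Let $N$ be a resolution of the closure of the graph of $\phi$ in $M\times M'$. The projections
$\pi:N\to M$ and $\pi':N\to M'$ are both resolutions, and $h\pi=h'\pi'$. By the projection
formula, both sides equal $\chi(N,(h\pi)^*\gamma)$.
\end{proof}

We quote the Kleiman-Bertini theorem in the following form.

\begin{prop}[{\cite[Theorem 2]{Klei}, \cite[Theorem 2.5]{BCMP13}}]\label{propKB}
Let $A\subset X\times X$ be an irreducible subvariety, and let $C\to X\times X$ be a morphism
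from an irreducible variety. The scheme-theoretic preimage in $C$ of a general
$(G\times G)$-translate of $A$ is empty or of pure dimension $\dim C-\operatorname{codim}A$.
It has rational singularities if $A$ and $C$ do.
\end{prop}

For $(Z,Z^\circ)$ equal to $(Y,Y)$ or $(X,X^\circ)$, consider the Gromov-Witten variety
\[
M_d(\lambda,Z)=\ev_1^{-1}(X^\lambda)\cap\ev_2^{-1}(Z)\subset\Mbar
\]
and its open subset
\[
U_d(\lambda,Z^\circ)=\{f\in\Mor_d\mid f(0)\in\Omega^\lambda,\ f(\infty)\in Z^\circ\}.
\]

\begin{lemma}\label{lemGW}
The (possibly empty) projective variety $M_d(\lambda,Z)$ has rational singularities, the subset
$U_d(\lambda,Z^\circ)$ is dense in it, and
\[
I_d(\cO^\lambda,[\cO_Z],\gamma)=\chi\big(M_d(\lambda,Z),\ev_3^*\gamma\big)
\quad\mbox{for all }\gamma\in K(X).
\]
\end{lemma}
\begin{proof}
A general element of $G\times G$ has the form $(gb,gb')$ with $g\in G$, $b\in B$ and
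$b'\in B^-$. It moves $X^\lambda\times Z$ and $\Omega^\lambda\times Z^\circ$ to the same sets as
$(g,g)$ does. The evaluation maps are $G$-equivariant and $\Mor_d$ is $G$-stable, so we may
treat these two products as general translates. By Proposition \ref{propKB}, $M_d(\lambda,Z)$
has rational singularities and is pure of the expected dimension. Now apply that proposition
with $C$ a component of $\Mbar\setminus\Mor_d$, and then with $A$ a component of
$(X^\lambda\times Z)\setminus(\Omega^\lambda\times Z^\circ)$. It shows that the complement of
$U_d(\lambda,Z^\circ)$ has smaller dimension, which gives the density.

The equivariant map $\ev_1$ is flat, since $X$ is homogeneous. Hence
$\ev_1^*\cO^\lambda=[\cO_{M_d(\lambda,X)}]$. The $k$ local equations of $Y$ cut out
$M_d(\lambda,Y)$ in codimension $k$ in the Cohen-Macaulay variety $M_d(\lambda,X)$, so they form
a regular sequence there. Hence
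$\ev_1^*\cO^\lambda\cdot\ev_2^*[\cO_Y]=[\cO_{M_d(\lambda,Y)}]$. The formula follows in both cases.
\end{proof}

\section{Seidel action on $QK(Gr(k,n))$}

\subsection{Main proposition}
The map $\rho(t)$ of \eqref{eqnrho} is invertible for $t\in\C^*$. Given a morphism
$f:\PP^1\to X$, the map $t\mapsto\rho(t)f(t)$ on $\C^*$ extends uniquely to a morphism
$\rho f:\PP^1\to X$. Since $\rho(t)^n=t\cdot\mathrm{Id}$ acts trivially on $X$, the operation
$f\mapsto\rho f$ is a bijection of the set of all morphisms $\PP^1\to X$.

\begin{prop}\label{propshift}
Let $\lambda\in\cP$ and $\eps=\eps(\lambda)$. For every $d\geq0$, the operation
$f\mapsto\rho f$ is an isomorphism of varieties
\[
U_d(\lambda,Y)\overset{\cong}{\longrightarrow}U_{d-\eps}(\lambda\uparrow1,X^\circ).
\]
\end{prop}
\begin{proof}
\textit{The condition at $0$.} Let $f$ be a morphism of any degree with
$f(0)\in\Omega^\lambda$. Near $t=0$, choose a basis $(v_a(t))_{a\in J_\lambda}$ of $f(t)$ that is
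regular in $t$ and satisfies $v_a(0)\in F_a\setminus F_{a-1}$. For $a>1$, put
$w_{a-1}=\rho(t)v_a$. If $1\in J_\lambda$, write $v_1=(x_1,\ldots,x_n)$ and put
\[
w_n=t^{-1}\rho(t)v_1=(x_2/t,\ldots,x_n/t,x_1).
\]
Here $x_2,\ldots,x_n$ vanish at $0$ and $x_1$ does not. So for every $b\in J_\lambda-1$, the
vector $w_b$ is regular at $0$ and $w_b(0)\in F_b\setminus F_{b-1}$. The $w_b$ are thus a basis
of $(\rho f)(t)$ also at $t=0$, and $(\rho f)(0)\in\Omega^{\lambda\uparrow1}$. This holds for all
$\lambda$. Since the cells partition $X$ and the Seidel shift is a bijection, we conclude that
\begin{equation}\label{eqnzero}
f(0)\in\Omega^\lambda\iff(\rho f)(0)\in\Omega^{\lambda\uparrow1}.
\end{equation}

\textit{The Pl\"ucker vector.} Still assuming $f(0)\in\Omega^\lambda$, let $p$ be the Pl\"ucker
vector of $f$, and put $p'=t^{-\eps}\big(\bigwedge^k\rho(t)\big)p$. Explicitly,
\begin{equation}\label{eqnPl}
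p'_{J-1}=\begin{cases}
(-1)^{k-1}\,t^{1-\eps}\,p_J,&\mbox{if }1\in J,\\
t^{-\eps}\,p_J,&\mbox{if }1\notin J.
\end{cases}
\end{equation}
Near $0$, the vector $p$ is a unit times $\bigwedge_av_a$, so $p'$ is a unit times
$\bigwedge_bw_b$. Hence $p'$ is regular and nonzero at $0$, as it clearly is on $\C^*$.
Therefore $p'$ is the Pl\"ucker vector of $\rho f$.

\textit{The condition at $\infty$.} Put $m_1=\max_{1\in J}\deg p_J$ and
$m_0=\max_{1\notin J}\deg p_J$, where $\deg0=-\infty$. By \eqref{eqnPl},
\[
\deg f=\max\{m_1,m_0\},\qquad \deg\rho f=\max\{m_1+1,m_0\}-\eps .
\]
Note that $1\notin J$ if and only if $n\notin J-1$. Reading off the coefficients of top degree,
we get
\begin{equation}\label{eqninfty}
f(\infty)\in Y\iff m_1<m_0\iff m_1+1\leq m_0\iff(\rho f)(\infty)\in X^\circ .
\end{equation}
When these conditions hold, $\deg f=m_0$ and $\deg\rho f=m_0-\eps$.

By \eqref{eqnzero} and \eqref{eqninfty}, the bijection $f\mapsto\rho f$ therefore carries
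$U_d(\lambda,Y)$ onto $U_{d-\eps}(\lambda\uparrow1,X^\circ)$. By \eqref{eqnPl}, on this set it
only relabels the coefficients of the Pl\"ucker vector, up to fixed signs. So it is a morphism,
and so is its inverse.
\end{proof}

\begin{example}
Let $X=\PP^{n-1}$, $\lambda=(n-1)$ and $d=1$. A line $f(t)=[x_1:tx_2:\cdots:tx_n]$ from the
point $X^\lambda$ to the hyperplane $Y$ is sent to the constant map $[x_2:\cdots:x_n:x_1]$. Here
$M_1(\lambda,Y)$ is the blow-up of $\PP^{n-1}$ at a point, while
$M_0(\lambda\uparrow1,X)=\PP^{n-1}$. Thus the isomorphism of Proposition \ref{propshift} need not
extend to an isomorphism of Gromov-Witten varieties.
\end{example}

\subsection{Proof of Seidel representation}

\begin{proof}[Proof of Theorem \ref{thmSeidel}]
Put $\eps=\eps(\lambda)$ and $c=\rho(1)\in G$. By Lemma \ref{lemGW} and Proposition
\ref{propshift}, the varieties $M=M_d(\lambda,Y)$ and $M'=M_{d-\eps}(\lambda\uparrow1,X)$ have
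rational singularities, and $f\mapsto\rho f$ is an isomorphism between dense open subsets of
them. (In particular, both are empty if $d<\eps$.) Since $(\rho f)(1)=c\cdot f(1)$, Lemma
\ref{lembir} applies with $h=c\circ\ev_3$ and $h'=\ev_3$. For $\gamma\in K(X)$ we have
$c^*\gamma=\gamma$, and so
\[
I_d(\cO^\lambda,\cO^{1^k},\gamma)=\chi(M,\ev_3^*\gamma)=\chi(M',\ev_3^*\gamma)
=I_{d-\eps}(\cO^{\lambda\uparrow1},1,\gamma).
\]
Multiply by $q^d$ and sum over $d\geq0$. By \eqref{eqndef}, the result is
\[
(\!(\cO^\lambda*\cO^{1^k},\gamma)\!)=(\!(q^{\eps}\cO^{\lambda\uparrow1},\gamma)\!).
\]
The pairing is perfect, so $\cO^{1^k}*\cO^\lambda=q^{\eps}\cO^{\lambda\uparrow1}$.
\end{proof}

For $0\leq i\leq n$, let $d_i(\lambda)$ be the number of elements of $J_\lambda$ that are at
most $i$.

\begin{cor}\label{corpower}
For $0\leq i\leq n$, we have $\cT^i(\cO^\lambda)=q^{d_i(\lambda)}\cO^{\lambda\uparrow i}$ and
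$n\,d_i(\lambda)=ik+|\lambda|-|\lambda\uparrow i|$. In particular $\cT^n=q^k\,\mathrm{Id}$, so
that $\cT$ defines an action of $\Z/n\Z$ on $QK(X)|_{q=1}$.
\end{cor}
\begin{proof}
By \eqref{eqnjump}, for $0\leq j<n$ we have $\eps(\lambda\uparrow j)=1$ exactly when
$j+1\in J_\lambda$. Now iterate Theorem \ref{thmSeidel} and the identity
$|\lambda\uparrow1|=|\lambda|+k-n\eps(\lambda)$.
\end{proof}

\section{Quantum-to-classical for the smallest power of $q$}

The deduction in this section follows the method of \cite[Theorem 10]{Belk} and
\cite[section 6.1]{LLSY}, and we claim no novelty for it. Unlike section 3, it uses the
associativity of $*$ \cite{Give}. For the assertion about $QH^*(X)$, it also uses that the
formula of Theorem \ref{thmSeidel} holds for the classes $[X^\lambda]$ in $QH^*(X)$ \cite{Belk}.

\begin{proof}[Proof of Theorem \ref{thmmin}]
Corollary \ref{corpower} gives $D_i=d_i(\lambda)+d_{n-i}(\mu)-k$, so $D_r\geq D_0=D_n=0$. It
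also gives
\[
q^k\,\cO^\lambda*\cO^\mu=\cT^r(\cO^\lambda)*\cT^{n-r}(\cO^\mu)
=q^{k+D_r}\,\cO^{\lambda\uparrow r}*\cO^{\mu\uparrow(n-r)}.
\]
Cancelling $q^k$ proves the stated identity, and the same computation is valid in $QH^*(X)$. It
remains to show that the classical product of the two shifted classes is nonzero.

In either $K(X)$ or $H^*(X,\Z)$, the product of the Schubert classes of $\lambda$ and $\mu$ is
the class of a Richardson variety. It is nonzero exactly when $\lambda$ is contained in
$\mu^\vee=(n-k-\mu_k,\ldots,n-k-\mu_1)$, that is, when $d_i(\lambda)\leq d_i(\mu^\vee)$ for all
$i$. Since $d_i(\mu^\vee)=k-d_{n-i}(\mu)$, this says that $D_i\leq0$ for all $i$. Replacing
$(\lambda,\mu)$ by $(\lambda\uparrow r,\mu\uparrow(n-r))$ replaces $D_i$ by $D_{r+i}-D_r$, with
indices taken modulo $n$. These numbers are all at most $0$ by the choice of $r$.
\end{proof}

\end{document}
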